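\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}

\title[Universal sets of monomials and unirationality]{Universal Sets of Monomials and the \\ Unirationality of Smooth Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth hypersurface of degree $d$ in $\PP^n$ over an algebraically closed field of characteristic $0$. We prove that $X$ is unirational if $n\geq 2^{3^{d/2}}$. The best earlier bounds were $2^{d!}$ for smooth hypersurfaces and $2^{(d-1)2^{d-5}}$ for general ones. There is a similar result for smooth complete intersections. The proof builds a set of monomials one degree at a time, with one new variable for each monomial, a pattern also seen in the universal lex ideals of Ananyan and Hochster. The numbers of monomials needed are $1,0,1,1,3,8,55,864,136534,\ldots$. They satisfy a recursion like that of the Hamilton numbers, but they are roughly cubed every two steps, whereas the Hamilton numbers are roughly squared at every step.
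\end{abstract}

\subjclass[2020]{Primary 14M20, 14J70; Secondary 13D40}
\keywords{unirational variety, hypersurface, complete intersection, Hilbert series, universal lex ideal, Hamilton numbers}

\maketitle

\section{Introduction}\label{intro}

A long line of work (see \cite{Mo, Pr, Ra, PS, HMP, BR, Ch}) shows that a hypersurface of degree $d$ in $\PP^n$ is unirational when $n$ is large compared with $d$. Morin and Predonzan proved this for general hypersurfaces and complete intersections. Harris, Mazur and Pandharipande proved it for every smooth hypersurface in characteristic $0$, and asked for better bounds on $n$ \cite[1.2.2]{HMP}. The best bound known for all smooth hypersurfaces is $n\geq 2^{d!}$, due to Beheshti and Riedl \cite{BR}. For a general hypersurface of degree $d\geq 6$ over any algebraically closed field, Cheng \cite{Ch} obtained the much smaller bound $n\geq 2^{(d-1)2^{d-5}}$. He singled out two problems: to replace ``general'' by an explicit condition, and to lower the bound substantially.

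We solve the first problem, and we lower the base of the inner exponential from $2$ to $\sqrt3$. \emph{Over an algebraically closed field of characteristic $0$ or greater than $d$, every smooth hypersurface of degree $d$ in $\PP^n$ is unirational once}
$$n\geq 2^{3^{d/2}}.$$
The same holds for general hypersurfaces in every characteristic. For a smooth complete intersection of $r$ hypersurfaces of degree at most $d$, it suffices that $n\geq (10r)^{5\cdot 3^{d/2}}$. See Theorems~\ref{hyp} and~\ref{ci} in \S\ref{smooth}. Our closed formula is smaller than Cheng's for all $d\geq10$, and the bound that the proof gives is smaller still. For $d=10$ it is less than $4.8\cdot10^{35}$, while the exact value given by the construction in \cite{Ch} exceeds $1.9\cdot 10^{59}$. For small $d$, Cheng's bounds for general hypersurfaces remain better than ours. Our bound is still doubly exponential, and we do not determine the true range of unirationality: see Remark~\ref{limit}.

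We illustrate the method with a single form $F$ of degree $d$ that vanishes at $v$. If the coefficients of $t^2,\ldots,t^{d-1}$ in $F(x+tv)$ vanish, then $F(x+tv)$ is linear in $t$, and its root gives a point of the hypersurface. One equation of degree $d$ has been traded for equations in $x$ of degree at most $d-2$. This classical step is the basis of \cite{Ch}. When it is repeated, one meets systems with a large number $a$ of equations of top degree. If these are removed one at a time, the others must be constant along each line used, and $\binom a2$ new equations appear whose degree is lower by one. The same squaring occurs in the method of Hamilton and Sylvester that leads to the Hamilton numbers \cite{SH, GW}.

We remove all $a$ equations together, on an $a$-dimensional affine space on which they are all linear. For quadrics this is the familiar projection from a linear subspace. It creates about $a^3/2$ new equations, but their degree is lower by two. Over two degrees the number of equations is therefore cubed instead of being raised to the fourth power.

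The way we organize this process has a parallel in the universal lex ideals of Ananyan and Hochster \cite{AH}. They construct a monomial ideal one degree at a time so that each new generator involves exactly one new variable. The result does not depend on the number of variables once that number is large, and a comparison of Hilbert functions gives a recursion for the number of generators. For a regular sequence of two quadrics, the recursion produces the Hamilton numbers. In \S\ref{univ} we carry out a construction of the same kind, in which a monomial $\mu$ stands for an equation and its new variable $t_\mu$ for the direction along which that equation is solved. This yields one polynomial $G$, independent of $n$. In \S\ref{arb} we show that a form is the equation of a unirational variety as soon as it has a linear section that agrees with $G$ on a specified set of monomials. The size of that set is estimated in \S\ref{growth}, and the linear section is found in \S\ref{smooth}.

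Cheng proposed to attack his first problem through a version of the de Jong--Debarre conjecture for complete intersections. That conjecture has recently been proved for hypersurfaces by Yu \cite{Yu}. Our argument needs no input of this kind, and uses only standard facts about dimension and smooth morphisms.

\begin{notation}\label{basic}
Let $K$ be a field and $V$ a $K$-vector space of dimension $n+1$. Let $F_1,\ldots,F_r$ be forms on $V$ of degrees $d_1,\ldots,d_r\geq2$, and let $d=\max_l d_l$. They define $X\subseteq\PP^n$ and its affine cone $\widehat X\subseteq V$. A variety is \emph{unirational over $K$} if it admits a dominant rational map from a projective space over $K$. For a polynomial $H$, we write $\Crit(H)$ for the common zero set of its partial derivatives.

We write $F=\sum_l F_l\eps_l$, where the $\eps_l$ are formal symbols. A \emph{term} is a product $m\eps_l$, where $m$ is a monomial, and its \emph{weight} is
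$$|m\eps_l|=\deg m+d-d_l.$$
When $r=1$ we omit $\eps_1$, so that terms are monomials and weight is degree. If $v_1,\ldots,v_k\in V$, then the coefficient of a term of weight $w$ in $F(x+\sum_i t_iv_i)$ is a form of degree $d-w$ in $x$. In particular, it is independent of $x$ if $w=d$, and it is zero if $w>d$.
\end{notation}

\section{Universal sets of terms}\label{univ}

The objects in this section depend only on $d_1,\ldots,d_r$.

\begin{notation}\label{sets}
By recursion on $j\geq0$ we define sets of terms $S_j$, $M_j$, $T_j$ and a finite set $B_j$ of variables, which are said to have \emph{level} $j$. The terms of $S_j$ will have weight at least $j$ and will involve only variables of level less than $j$. Let $S_0=\{\eps_1,\ldots,\eps_r\}$. Given $S_j$, let $M_j$ be the set of its terms of weight $j$, and let
$$B_j=\{t_\mu:\mu\in M_j\}$$
be a set of new variables, one for each term of $M_j$. Put
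$$T_j=\{\sigma m:\sigma\in S_j,\ m\hbox{ a monomial in }B_j\},\qquad S_{j+1}=T_j\setminus(M_j\cup M_jB_j).$$
Here $m=1$ is allowed, and $M_jB_j=\{\mu t_\nu:\mu,\nu\in M_j\}$. Let $a_j=|M_j|$ and $b_j=a_0+\cdots+a_j$, with $b_{-1}=0$.
\end{notation}

Before going on, we list the first cases for $r=1$. We have $M_0=\{1\}$. If $t$ is the variable of level $0$, then $S_1=\{t^2,t^3,\ldots\}$. Hence $M_1=\emptyset$, $M_2=\{t^2\}$ and $M_3=\{t^3\}$. If $t'$ and $t''$ are the variables of levels $2$ and $3$, then
$$M_4=\{t^4,\ t^3t',\ t^2t'^2\}.$$
The set $M_5$ consists of the four monomials $t^{5-i}t'^i$ with $0\leq i\leq3$, the three monomials in $M_4t''$, and $t^3t''^2$.

\begin{lemma}\label{facts} With Notation~\ref{sets}, the following hold.
\begin{enumerate}[(a)]
\item If $\sigma\in S_k$ and $j\leq k$, then deleting the variables of level at least $j$ from $\sigma$ gives a term of $S_j$, which has weight at least $j$.
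\item The terms of $M_k$ involve only variables of level at most $k-2$.
\item $\eps_l\in M_{d-d_l}$ for every $l$.
\item Suppose that $\mu\in M_k$ involves a variable, and let $j$ be the highest level occurring in $\mu$. If $\mu=\lambda t_\nu$ with $t_\nu\in B_j$, then $\lambda\in T_j$ and $|\lambda|>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by iterating the inclusions $S_{i+1}\subseteq T_i$. For (b), a term of weight $k$ in $T_{k-1}$ that involves a variable of level $k-1$ lies in $M_{k-1}B_{k-1}$, and so it is not in $S_k$. For (c), note that $\eps_l$ is not in $M_j\cup M_jB_j$ for $j<d-d_l$.

In (d), part (a) gives $\mu\in S_{j+1}$. Thus $\mu=\sigma m$, where $\sigma\in S_j$ and $m$ is a monomial in $B_j$ divisible by $t_\nu$. Hence $\lambda\in T_j$. If $|\lambda|=j$, then $\lambda\in M_j$ and $\mu\in M_jB_j$, a contradiction.
\end{proof}

\begin{discussion}\label{series}
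Let $h_j(z)=\sum_{\sigma\in S_j}z^{|\sigma|}$. Then $h_0(z)=\sum_k c_kz^k$, where $c_k$ is the number of forms of degree $d-k$. The corresponding series for $T_j$ is $h_j(z)/(1-z)^{a_j}$, and so
\begin{equation}\label{step}
h_{j+1}(z)=\frac{h_j(z)}{(1-z)^{a_j}}-a_jz^j-a_j^2z^{j+1}.
\end{equation}
Multiply by $(1-z)^{b_j}$ and sum over $j$. The sum telescopes, and $z^j$ divides $h_j(z)$, so we obtain the identity of power series
$$h_0(z)=\sum_{j\geq0}a_jz^j(1+a_jz)(1-z)^{b_j}.$$
Comparing coefficients of $z^k$ gives the following analogue of the recursion in \cite[\S3]{AH}.
\end{discussion}

\begin{theorem}\label{rec} For all $k\geq0$,
$$a_k=c_k+\sum_{j=0}^{k-1}(-1)^{k-j-1}a_j\left(\binom{b_j}{k-j}-a_j\binom{b_j}{k-j-1}\right).$$
For $r=1$, the numbers $a_0,\ldots,a_9$ are
$$1,\ 0,\ 1,\ 1,\ 3,\ 8,\ 55,\ 864,\ 136534,\ 444018989.\eqno\qed$$
\end{theorem}

\begin{remark}
The recursion in \cite{AH} has a leading term that is quadratic in the preceding value. Here the summand with $j=k-1$ is $a_{k-1}b_{k-2}$, because the square $a_{k-1}^2$ cancels. If one instead removes a single term of least weight $j$ at each step, then \eqref{step} becomes $h\mapsto h/(1-z)-z^j-z^{j+1}$. This is the rule for the multidegrees in \cite{Ch}, and it has no such cancellation.
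\end{remark}

\section{The case of forms over an arbitrary field}\label{arb}

We shall use the variables $t_\mu$ to solve the equations of $X$. A second set of variables is needed to make the solutions sweep out all of $X$.

\begin{notation}\label{frame}
Let $M=M_0\cup\cdots\cup M_{d-1}$. For $0\leq j\leq d-1$ with $M_j\neq\emptyset$, let
$$C_j=\{y_{j,\lambda}:\lambda\in T_j,\ j<|\lambda|\leq d-2\}$$
be a set of new variables, also said to have level $j$. If $M_j=\emptyset$, let $C_j=\emptyset$. Put $Y_j=B_j\cup C_j$. Two terms have the same \emph{type} if they involve the same $\eps_l$ and have the same degree in $Y_j$ for every $j$.

Choose vectors $p$, $v_\mu$ for $\mu\in M$, and $w_{j,\lambda}$ for $y_{j,\lambda}\in C_j$, all in $V$. Expand
$$g=F\Bigl(p+\sum t_\mu v_\mu+\sum y_{j,\lambda}w_{j,\lambda}\Bigr)=\sum_\rho g_\rho\,\rho$$
as a linear combination of terms. We call these vectors a \emph{frame} for $F$ if:
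\begin{enumerate}[({F}1)]
\item $g_\rho=0$ for every term $\rho$ that has the same type as a term of $M_d$;
\item $g_\mu=0$ for every $\mu\in M$;
\item $g_{\mu t_\nu}=\delta_{\mu\nu}$ for all $\mu,\nu\in M_j$ and $0\leq j\leq d-1$;
\item $g_{\lambda'y_{j,\lambda}}=\delta_{\lambda\lambda'}$ whenever $y_{j,\lambda},\,y_{j,\lambda'}\in C_j$.
\end{enumerate}
Let $\cN$ be the set of terms whose coefficients are specified in (F1)--(F4).
\end{notation}

\begin{remark}\label{distinct}
No term is listed twice. The terms in (F1) have weight $d$ and, by Lemma~\ref{facts}(b), no variable of level $d-1$. The only other terms of weight $d$ are those in (F3) with $j=d-1$, and they do have such a variable. A term in (F4) has exactly one $y$-variable, while those in (F2) and (F3) have none. A term $\mu t_\nu$ in (F3) has weight $j+1$ and is not in $M_{j+1}$, and $t_\nu$ is its only variable of level $j$. Thus a frame is a choice of vectors for which $g$ agrees on $\cN$ with
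$$G=\sum_{\mu\in M}\mu\,t_\mu+\sum_{j}\sum_{y_{j,\lambda}\in C_j}\lambda\,y_{j,\lambda}.$$
Neither $G$ nor $\cN$ depends on $n$.
\end{remark}

\begin{theorem}\label{crit}
Let $K$ be any field, and suppose that $X$ is integral. If $F$ has a frame, then $X$ is unirational over $K$.
\end{theorem}

\begin{proof}
Let $\A$ be the affine space with coordinates $s_{\mu,\lambda}$, one for each $\mu\in M_j$ and $y_{j,\lambda}\in C_j$, where $0\leq j\leq d-1$. For $\mu\in M_j$ put
$$v_\mu(s)=v_\mu+\sum_\lambda s_{\mu,\lambda}w_{j,\lambda}.$$
For a term $\sigma$ in the $t$-variables, let $E_\sigma(s,x)$ be the coefficient of $\sigma$ in
$$F\Bigl(x+\sum_{\mu\in M}t_\mu v_\mu(s)\Bigr).$$
This is a polynomial function on $\A\times V$, and $E_{\eps_l}(s,x)=F_l(x)$. When $x=p$, the displayed expression is obtained from $g$ by the substitution
\begin{equation}\label{subst}
y_{j,\lambda}=\sum_{\mu\in M_j}s_{\mu,\lambda}t_\mu.
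\end{equation}

We first construct a rational map $\Psi\colon\A\times V\dashrightarrow\widehat X$. If $\sigma\in M_d$, then $E_\sigma$ does not depend on $x$, so we may compute it at $x=p$. The substitution \eqref{subst} preserves types, and so (F1) shows that $E_\sigma=0$. The other terms of $S_d$ have weight greater than $d$. Hence $E_\sigma$ vanishes identically for every $\sigma\in S_d$.

Starting from $x^{(d)}=x$, we define $x^{(d-1)},\ldots,x^{(0)}$ so that
$$(\dagger_j)\qquad E_\sigma(s,x^{(j)})=0\quad\hbox{for all }\sigma\in S_j.$$
We have just proved $(\dagger_d)$. Assume $(\dagger_{j+1})$, and let $\tau=(\tau_\nu)_{\nu\in M_j}$ be unknowns. A term $\sigma\in S_j$ involves no variable of $B_j$. Therefore
\begin{equation}\label{taylor}
E_\sigma\Bigl(s,\ x^{(j+1)}+\sum_{\nu\in M_j}\tau_\nu v_\nu(s)\Bigr)=\sum_m E_{\sigma m}(s,x^{(j+1)})\,m(\tau),
\end{equation}
where $m$ runs over the monomials in $B_j$. By $(\dagger_{j+1})$, a summand on the right vanishes unless $\sigma m\in M_j\cup M_jB_j$. So \eqref{taylor} is zero if $\sigma\notin M_j$. If $\sigma=\mu\in M_j$, it is
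\begin{equation}\label{lin}
E_\mu(s,x^{(j+1)})+\sum_{\nu\in M_j}E_{\mu t_\nu}(s,x^{(j+1)})\,\tau_\nu.
\end{equation}
Let $J_j(s,x)$ be the square matrix $(E_{\mu t_\nu}(s,x))_{\mu,\nu\in M_j}$. Where $J_j(s,x^{(j+1)})$ is invertible, Cramer's rule gives the unique $\tau$ for which all the expressions \eqref{lin} vanish. We put $x^{(j)}=x^{(j+1)}+\sum_\nu\tau_\nu v_\nu(s)$, and $(\dagger_j)$ holds.

Let $\Omega\subseteq\A\times V$ be the open set on which all $d$ steps can be performed. By $(\dagger_0)$, the formula $\Psi(s,x)=x^{(0)}$ defines a $K$-morphism $\Omega\to\widehat X$. It remains to show that $\Omega$ is nonempty and that $\Psi$ is dominant.

Let $Z\subseteq\A\times V$ be the locally closed subscheme given by
$$E_\mu(s,x)=0\ \ (\mu\in M),\qquad \det J_j(s,x)\neq0\ \ (0\leq j\leq d-1).$$
At a point of $Z$, every step has the solution $\tau=0$. Hence $Z\subseteq\Omega$, and $\Psi(s,x)=x$ on $Z$. By (F2) and (F3), $(0,p)\in Z$. Let $M'=M\setminus\{\eps_1,\ldots,\eps_r\}$. By Lemma~\ref{facts}(c), $Z$ is open in the subscheme of $\A\times\widehat X$ cut out by the $E_\mu$ with $\mu\in M'$. We claim that the Jacobian matrix of these equations with respect to $s$ has rank $|M'|$ at $(0,p)$.

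For $\mu\in M'$, let $j=j(\mu)$ be the highest level occurring in $\mu$, and choose a factorization $\mu=\lambda t_\nu$ with $t_\nu\in B_j$. Since $|\mu|\leq d-1$, Lemma~\ref{facts}(d) shows that $y_{j,\lambda}\in C_j$. Thus $s[\mu]:=s_{\nu,\lambda}$ is a coordinate on $\A$. By \eqref{subst}, for $\mu'\in M'$ we have
$$\frac{\partial E_{\mu'}}{\partial s[\mu]}(0,p)=
\begin{cases}g_{\lambda'y_{j,\lambda}}&\hbox{if }\mu'=\lambda't_\nu,\\ 0&\hbox{if }t_\nu\hbox{ does not divide }\mu'.\end{cases}$$
This is $0$ if $j(\mu')<j$. If $j(\mu')=j$ and $\mu'=\lambda't_\nu$, then $y_{j,\lambda'}\in C_j$, again by Lemma~\ref{facts}(d). So by (F4) the derivative is $\delta_{\mu\mu'}$ whenever $j(\mu')=j$. If $M'$ is ordered by $j(\mu)$, these derivatives form a triangular matrix with diagonal entries $1$. This proves the claim.

It follows that the projection $Z\to\widehat X$ is smooth at $(0,p)$. Its image therefore contains an open neighborhood of $p$, and so does the image of $\Psi$. Since $\widehat X$ is irreducible, $\Psi$ is dominant. Composing with $\widehat X\dashrightarrow X$ completes the proof.
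\end{proof}

\section{The growth of the numbers $a_j$}\label{growth}

In this section we bound the number of conditions that define a frame.

\begin{notation}\label{Ndef}
Let $q_j=|Y_j|$ and $u_j=q_0+\cdots+q_j$. Put
$$P=(u_0u_1\cdots u_{d-2})\,u_{d-2},\qquad N=2rP+4\sum_{j=0}^{d-1}q_j^2.$$
Let $h_{j,i}$ and $f_{j,i}$ be the numbers of terms of weight $j+i$ in $S_j$ and $T_j$, respectively. Then $q_{d-1}=a_{d-1}$. For $j\leq d-2$ we have $q_j=\sum_{i=0}^{d-2-j}f_{j,i}$, unless $a_j=0$, in which case $q_j=0$. We write $\theta=\sqrt3$.
\end{notation}

\begin{lemma}\label{count} We have $1+u_{d-1}\leq|\cN|\leq N/2$.
\end{lemma}

\begin{proof}
Let $m\eps_l$ be a term in (F1), and list the $d_l$ variables of $m$, with repetitions, in order of increasing level. Apply Lemma~\ref{facts}(a), with $j=d-d_l+i$, and Lemma~\ref{facts}(b) to a term of $M_d$ of the same type. They show that the $i$th variable has level at most $\min(d-d_l+i-1,\,d-2)$. Since every $u_j$ is at least $1$, there are at most $P$ choices for $m$. So (F1) involves at most $rP$ terms.

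The other conditions involve $\sum_j(a_j+a_j^2+|C_j|^2)$ terms. This number is at most $2\sum_jq_j^2$, and it is at least $a_0+u_{d-1}\geq1+u_{d-1}$.
\end{proof}

For $r=1$, equation \eqref{step} gives the following numbers of monomials of each degree in $T_j$. We omit $j=1$, since $a_1=0$.
$$\begin{array}{|r|rrrrrrrrr|}
\hline
j\ \backslash\ \hbox{degree}&0&1&2&3&4&5&6&7&8\\
\hline
0&1&1&1&1&1&1&1&1&1\\
2&&&1&2&3&4&5&6&7\\
3&&&&1&4&8&13&19&26\\
4&&&&&3&17&55&136&286\\
5&&&&&&8&119&864&4314\\
6&&&&&&&55&3889&136534\\
7&&&&&&&&864&883030\\
8&&&&&&&&&136534\\
\hline
\end{array}$$
These numbers and Theorem~\ref{rec} determine $N$ for $r=1$ and $d\leq10$:
$$\begin{array}{|r|l|r|}
\hline
d&u_0,\ldots,u_{d-2}&N\\
\hline
2&1&6\\
3&2,\,2&36\\
4&3,\,3,\,4&332\\
5&4,\,4,\,7,\,8&14476\\
6&5,\,5,\,11,\,16,\,19&3177436\\
7&6,\,6,\,16,\,29,\,49,\,57&<5.4\cdot10^{9}\\
8&7,\,7,\,22,\,48,\,123,\,250,\,305&<3\cdot10^{14}\\
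9&8,\,8,\,29,\,74,\,285,\,1276,\,5220,\,6084&<2\cdot10^{22}\\
10&9,\,9,\,37,\,108,\,605,\,5910,\,146388,\,1030282,\,1166816&<4.8\cdot10^{35}\\
\hline
\end{array}$$

\begin{lemma}\label{ind}
Suppose that, for some $k\geq0$ and some real number $A\geq10$,
$$(*)\qquad a_k\leq A^\theta\qquad\hbox{and}\qquad h_{k,i}\leq A^{i+2}\ \hbox{ for all }i\geq1.$$
Let $Q=A^{\theta^{1-k}}$. Then $a_j\leq Q^{\theta^j}$ and $f_{j,i}\leq2Q^{(i+1)\theta^j}$ for all $j\geq k$ and $i\geq0$.
\end{lemma}

\begin{proof}
Let $D=A^\theta=Q^{\theta^k}$. By induction, it suffices to prove that $f_{k,i}\leq2D^{i+1}$ and that $(*)$ holds with $k+1$ and $D$ in place of $k$ and $A$.

We have $f_{k,0}=a_k\leq D$ and $f_{k,1}=a_k^2+h_{k,1}\leq D^2+A^3\leq2D^2$. The number of monomials of degree $i$ in $a_k$ variables is at most $D^i$, and it is at most $D^{i-1}(D+1)/2$ if $i\geq2$. Hence, for $i\geq2$,
$$f_{k,i}\leq D^i\,\frac{D+1}2+\sum_{l=1}^iA^{l+2}D^{i-l}
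\leq D^{i+1}\Bigl(\frac12+\frac1{2D}+\frac{A^{3-2\theta}}{1-A^{1-\theta}}\Bigr).$$
The factor in parentheses decreases with $A$, and at $A=10$ it is less than $0.5+0.01+0.43$. So $f_{k,i}\leq D^{i+1}$ for $i\geq2$. Finally, \eqref{step} gives
$$a_{k+1}=h_{k,1}\leq A^3=D^\theta,\qquad h_{k+1,i}=f_{k,i+1}\leq D^{i+2}\quad(i\geq1).\eqno\qedhere$$
\end{proof}

\begin{proposition}\label{bounds} The following estimates hold.
\begin{enumerate}[(a)]
\item $N+r\leq(10r)^{5\cdot3^{d/2}}$.
\item If $r=1$, then $N\leq2^{3^{d/2}}$.
\item $a_{j+2}\geq a_j^3/2$ for all $j\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a computation common to (a) and (b). Let $d\geq3$ and put $e_j=(d-1-j)\theta^j$. Then $e_0<\cdots<e_{d-3}$ and $e_{d-2}<e_{d-3}$. Moreover,
\begin{equation}\label{esum}
\sum_{j=0}^{d-3}e_j+2e_{d-3}<\theta^d\Bigl(\frac1{(\theta-1)^2}-\frac13+\frac4{\theta^3}\Bigr)<2.31\,\theta^d.
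\end{equation}
Suppose that Lemma~\ref{ind} applies with $k\leq d-3$. Summing a geometric series gives
\begin{equation}\label{qj}
q_j\leq3Q^{e_j}\qquad(k\leq j\leq d-2).
\end{equation}
Also, $\sum_jq_j^2\leq u_{d-2}^2+a_{d-1}^2\leq P+Q^{2\theta^{d-1}}$. Hence, for any $L\geq1$,
\begin{equation}\label{PN}
P\leq L\,Q^{2.31\theta^d}\quad\hbox{implies}\quad N\leq(2r+8)\,L\,Q^{2.31\theta^d}.
\end{equation}

(a) If $d=2$, then $N=2r^3+4r^2$ and the claim is clear. Let $d\geq3$. Condition $(*)$ holds with $k=0$ and $A=10r$, so that $Q=(10r)^\theta$. By \eqref{qj},
\begin{equation}\label{uj}
u_j\leq3d\,Q^{e_{\min(j,\,d-3)}}
\end{equation}
for $0\leq j\leq d-2$. By \eqref{esum} we may take $L=(3d)^d$ in \eqref{PN}, and so
$$N+r\leq11r\,(3d)^d\,(10r)^{4.01\theta^d}.$$
Since $11(3d)^d\leq10^{0.99\theta^d}$ for $d\geq3$, part (a) follows.

(b) The table covers $d\leq10$. The closest case is $d=3$, where $2^{3^{3/2}}>36.6$. Let $d\geq11$. We apply Lemma~\ref{ind} with $k=6$ and $A=2^{\theta^5/4}>14$, so that $Q=2^{1/4}$. To check $(*)$, note that $a_6=55<2^{27/4}$ and $h_{6,1}=864<14^3$. The elements of $S_6$ are monomials in $b_5=14$ variables, and they are divisible by $t^2$, where $t$ has level $0$. Hence $h_{6,i}\leq\binom{i+17}{13}\leq14^{i+2}$ for $i\geq2$.

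For $j\leq5$, the variables in $Y_j$ are indexed by monomials of degree at most $d-2$ in $b_j$ variables. Therefore
$$q_j\leq d^{\,b_j}\qquad\hbox{and}\qquad q_j\leq\binom{d+12}{14}\leq2^{27(d-7)/4}=Q^{e_6}.$$
The second bound and \eqref{qj} show that \eqref{uj} holds for $6\leq j\leq d-2$. The first gives $u_0\cdots u_5\leq720\,d^{27}$, since $b_0+\cdots+b_5=27$. As $720\,d^{27}(3d)^{d-6}\leq d^{21}(3d)^d$, we may take $L=d^{21}(3d)^d$ in \eqref{PN}. Thus
$$\log_2N\leq\log_2\bigl(10\,d^{21}(3d)^d\bigr)+0.58\,\theta^d.$$
At $d=11$ the first summand is less than $132$, while $0.42\,\theta^{11}>176$. When $d$ increases by $1$, that summand grows by a factor less than $\theta$. So $\log_2N\leq\theta^d$.

(c) If $\mu\in M_j$ and $m$ is a monomial of degree $2$ in $B_j$, then $\mu m$ lies in $S_{j+1}$ and in $S_{j+2}$. Hence $a_{j+2}\geq a_j\binom{a_j+1}2$.
\end{proof}

\section{The case of smooth hypersurfaces and complete intersections}\label{smooth}

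From now on $K$ is algebraically closed. It remains to find a frame. The next lemma is an effective instance of the principle that forms with a small singular locus have every form in few variables as a linear section: cf.~\cite{KZ}. The device of controlling a system of forms through the singular loci of their linear combinations goes back to Birch \cite{Bi}.

Let $U$ be the vector space whose coordinates are $x_0$ and the variables in $Y_0,\ldots,Y_{d-1}$. Then $\dim U=1+u_{d-1}$. A choice of vectors as in Notation~\ref{frame} is a point $\psi$ of $W=\Hom(U,V)$, with $p$ corresponding to $x_0$. For $\rho=m\eps_l\in\cN$, let $\tilde\rho=x_0^{d_l-\deg m}m$. Then $g_\rho$ is the coefficient of $\tilde\rho$ in $F_l\circ\psi$, and it is a form of degree $d_l$ on $W$. These forms define a map $\gamma\colon W\to K^{\cN}$.

\begin{lemma}\label{surj}
Suppose that $K$ has characteristic $0$ or greater than $d$. Suppose that for every nontrivial linear combination $H$ of forms $F_l$ of equal degree, $\Crit(H)$ has codimension at least $2|\cN|$ in $V$. Then $\gamma$ is surjective. In particular, $F$ has a frame.
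\end{lemma}

\begin{proof}
Let $0\neq\alpha\in K^{\cN}$ and $H_\alpha=\sum_\rho\alpha_\rho g_\rho$. We first show that $\Crit(H_\alpha)$ has codimension at least $2|\cN|$ in $W$. Let $e$ be the largest $d_l$ for which some $\alpha_{m\eps_l}$ is nonzero. The part of degree $e$ of $H_\alpha$ is
$$H'(\psi)=\sum_{l:\ d_l=e}\alpha_l(F_l\circ\psi),$$
where the $\alpha_l$ are linear functionals, not all zero, on the forms of degree $e$ on $U$. By the assumption on the characteristic, these forms are spanned by $e$th powers of linear forms. So there is $\xi\in U^*$ such that the numbers $\alpha_l(\xi^e)$ are not all zero.

Embed $V$ in $W$ by sending $v$ to the map $u\mapsto\xi(u)v$. The restriction of $H'$ to $V$ is $H=\sum_l\alpha_l(\xi^e)F_l$. Hence $\Crit(H')\cap V\subseteq\Crit(H)$ has codimension at least $2|\cN|$ in $V$. Every component of the cone $\Crit(H')$ meets $V$, so $\Crit(H')$ has codimension at least $2|\cN|$ in $W$. The same is true of $\Crit(H_\alpha)$, because its points at infinity are zeros of the partial derivatives of $H'$.

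The set $\Sigma$ where the differential of $\gamma$ fails to be surjective is the union of the sets $\Crit(H_\alpha)$ for $[\alpha]\in\PP^{|\cN|-1}$. Thus $\dim\Sigma<\dim W-|\cN|$. Outside $\Sigma$, the fiber $\gamma^{-1}(0)$ is smooth of codimension $|\cN|$. It follows that the forms $g_\rho$ generate an ideal of height $|\cN|$, and so they extend to a homogeneous system of parameters for $K[W]$. Such a system defines a finite surjective map onto an affine space. Hence $\gamma$ is surjective, and a frame exists by Remark~\ref{distinct}.
\end{proof}

\begin{theorem}\label{main}
Let $N$ be as in Notation~\ref{Ndef}. Then $X$ is unirational in each of the following cases.
\begin{enumerate}[(a)]
\item The characteristic is $0$ or greater than $d$, and $X$ is a hypersurface whose singular locus has codimension at least $N$ in $\PP^n$. (The empty set has codimension $n+1$.)
\item The characteristic is $0$ or greater than $d$, $X$ is smooth of codimension $r$, and $n\geq N+r$.
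\item The characteristic is arbitrary, the forms $F_l$ are general, and $n\geq N$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), $X$ is integral, because a reducible or nonreduced hypersurface is singular in codimension at most $2$ in $\PP^n$. In cases (b) and (c), it is a smooth complete intersection of positive dimension, and so is integral. By Theorem~\ref{crit}, it suffices to find a frame. Recall from Lemma~\ref{count} that $N\geq2|\cN|$.

In case (a), Euler's formula shows that $\Crit(F)$ is the cone over the singular locus of $X$, and Lemma~\ref{surj} applies.

In case (b), let $H$ be a nontrivial linear combination of forms $F_l$ of equal degree. By smoothness, $\Crit(H)\cap\widehat X=\{0\}$. Since $\widehat X$ is cut out by $r$ forms, $\dim\Crit(H)\leq r$. So Lemma~\ref{surj} applies again.

In case (c), Lemma~\ref{count} gives $\dim V\geq\dim U+|\cN|$. Choose coordinates on $V$ that include those of $U$ and further coordinates $z_\rho$ for $\rho\in\cN$. For each $\rho$, choose a variable $x_\rho$ that divides $\tilde\rho$. Let $G_l$ be the coefficient of $\eps_l$ in $G$, made homogeneous of degree $d_l$ by means of $x_0$. Put
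$$F_l^0=G_l+\sum_\rho(\tilde\rho/x_\rho)\,z_\rho,$$
where $\rho$ runs over the terms of $\cN$ that involve $\eps_l$. The inclusion $\psi^0\colon U\to V$ is a frame for $F^0$. If we change $\psi^0$ so that $z_\rho$ pulls back to $c\,x_\rho$, with $c\in K$, then $g_\rho$ increases by $c$ and the other coefficients do not change. So the differential of $\gamma$ is surjective at $\psi^0$. The scheme of pairs $(F,\psi)$ such that $\psi$ is a frame for $F$ is therefore smooth at $(F^0,\psi^0)$ over the affine space of all $F$. Hence its image contains a nonempty open set.
\end{proof}

Combining Theorem~\ref{main} with Proposition~\ref{bounds}, we obtain the results described in \S\ref{intro}.

\begin{theorem}\label{hyp}
Let $d\geq2$, and let $K$ be algebraically closed of characteristic $0$ or greater than $d$. If $n\geq2^{3^{d/2}}$, then every smooth hypersurface of degree $d$ in $\PP^n_K$ is unirational. So is every hypersurface of degree $d$ whose singular locus has codimension at least $2^{3^{d/2}}$ in $\PP^n_K$.

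Over an algebraically closed field of any characteristic, a general hypersurface of degree $d$ in $\PP^n$ is unirational if $n\geq2^{3^{d/2}}$. \qed
\end{theorem}

\begin{theorem}\label{ci}
Let $2\leq d_1,\ldots,d_r\leq d$ and $n\geq(10r)^{5\cdot3^{d/2}}$. Over an algebraically closed field of characteristic $0$ or greater than $d$, every smooth complete intersection of multidegree $(d_1,\ldots,d_r)$ in $\PP^n$ is unirational. Over an algebraically closed field of any characteristic, a general one is unirational. \qed
\end{theorem}

\begin{remark}\label{limit}
The base $\sqrt3$ is the limit of this construction. By (F3), the vectors $v_\mu$ with $\mu\in M_{d-1}$ are linearly independent, so a frame can exist only if $n+1\geq a_{d-1}$. For $r=1$, Proposition~\ref{bounds}(c) and the values $a_4=3$, $a_5=8$ show that $\log a_j$ is at least a positive constant times $3^{j/2}$ for $j\geq4$. We do not know whether a bound that is singly exponential in $d$ suffices for unirationality.
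\end{remark}

\begin{thebibliography}{HMP}

\bibitem[AH]{AH} Tigran Ananyan and Melvin Hochster, \emph{Universal lex ideal approximations of extended Hilbert functions and Hamilton numbers}, arXiv preprint, March 2020.

\bibitem[BR]{BR} Roya Beheshti and Eric Riedl, \emph{Linear subspaces of hypersurfaces}, Duke Math.~J. {\bf 170} (2021), 2263--2288.

\bibitem[Bi]{Bi} Bryan J.~Birch, \emph{Forms in many variables}, Proc.~Roy.~Soc.~London Ser.~A {\bf 265} (1962), 245--263.

\bibitem[Ch]{Ch} Raymond Cheng, \emph{Unirationality of hypersurfaces via highly tangent lines}, preprint, arXiv:2511.07545.

\bibitem[GW]{GW} Claudio G\'omez-Gonz\'ales and Jesse Wolfson, \emph{Solvable points on intersections of quadrics, cubics, and quartics}, preprint, arXiv:2508.00215.

\bibitem[HMP]{HMP} Joe Harris, Barry Mazur, and Rahul Pandharipande, \emph{Hypersurfaces of low degree}, Duke Math.~J. {\bf 95} (1998), 125--160.

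\bibitem[KZ]{KZ} David Kazhdan and Tamar Ziegler, \emph{Properties of high rank subvarieties of affine spaces}, Geom.~Funct.~Anal. {\bf 30} (2020), 1063--1096.

\bibitem[Mo]{Mo} Ugo Morin, \emph{Sull'unirazionalit\`a dell'ipersuperficie algebrica di qualunque ordine e dimensione sufficientemente alta}, Atti del Secondo Congresso dell'Unione Matematica Italiana (Bologna, 1940), 1942, 298--302.

\bibitem[PS]{PS} Kapil Paranjape and Vasudevan Srinivas, \emph{Unirationality of the general complete intersection of small multidegree}, Ast\'erisque {\bf 211} (1992), 241--248.

\bibitem[Pr]{Pr} Arno Predonzan, \emph{Sull'unirazionalit\`a della variet\`a intersezione completa di pi\`u forme}, Rend.~Sem.~Mat.~Univ.~Padova {\bf 18} (1949), 163--176.

\bibitem[Ra]{Ra} Lorenzo Ramero, \emph{Effective estimates for unirationality}, Manuscripta Math. {\bf 68} (1990), 435--445.

\bibitem[SH]{SH} James Joseph Sylvester and James Hammond, \emph{On Hamilton's numbers}, Phil.~Trans.~Roy.~Soc. {\bf 178} (1887), 285--312.

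\bibitem[Yu]{Yu} Chenglong Yu, \emph{Dimensions of Fano schemes of lines on hypersurfaces}, preprint, arXiv:2610.38812.

\end{thebibliography}
\end{document}
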